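\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem*{theoA}{Theorem \ref{main}}
\newtheorem*{theoB}{Theorem \ref{lbt}}

\newcommand{\lk}{\mathrm{lk}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\gin}{\mathrm{gin}}
\newcommand{\rH}{\widetilde H}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title[Rigid components and graded Betti numbers]
{Rigid components and graded Betti numbers of Stanley--Reisner ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $i\geq 2$ and let $\Gamma$ be an arbitrary simplicial complex
whose missing faces have dimension at most $i$.
We prove that, in degrees at least $d-1$, the homology of $\Gamma$
is the direct sum of the homologies of the subcomplexes induced on the
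generically rigid components of its graph in dimension $d-1+\lceil (d-2)/i\rceil$.
This dimension is optimal.
The lower rows of the Betti table of the Stanley--Reisner ring split in the same way.
We then determine the least number of edges of such a complex
when some homology class is not a sum of classes from proper induced subcomplexes.
In particular, the lower bound on the number of edges which Nevo conjectured in 2009
for spheres without large missing faces holds, for every $i\geq 2$, for all minimal cycles.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field, $\Gamma$ a simplicial complex on a set $V$ of $n$ vertices,
and $G(\Gamma)$ its graph.
Homology is taken with coefficients in $K$.
For $W\subset V$, we write $\Gamma[W]$ for the subcomplex induced on $W$.
A \emph{missing face} of $\Gamma$ is a minimal subset of $V$ which is not a face.
Let $\cC(i)$ be the class of complexes whose missing faces have at most $i+1$ elements.
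Thus $\Gamma\in\cC(i)$ if and only if the Stanley--Reisner ideal $I_\Gamma$
is generated in degrees at most $i+1$, and $\cC(1)$ is the class of flag complexes.
Set
$$m_i(d)=d-1+\Big\lceil \frac{d-2}{i}\Big\rceil .$$

Barnette \cite{B} proved that a simplicial $d$-polytope with $n$ vertices
has at least $dn-\binom{d+1}{2}$ edges.
Kalai \cite{K1} derived this inequality, for manifolds,
from the generic rigidity of the graph in dimension $d$,
and Fogelsanger \cite{F} showed that the graph of every minimal $(d-1)$-cycle
with $d\geq3$ is generically rigid in dimension $d$.
The extremal complexes have large missing faces.
Nevo \cite[Conjecture 1.5]{N} attached to each homology $(d-1)$-sphere in $\cC(i)$
integers $g^{(i)}_0,g^{(i)}_1,\dots$, and conjectured that they are nonnegative.
For $i\geq d$ this is the generalized lower bound inequality,
and for $i=1$ it is Gal's conjecture \cite{G}.
The inequality $g_1^{(i)}\geq0$ concerns vertices, and is known \cite{N,GKN}.
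The inequality $g_2^{(i)}\geq 0$ concerns edges,
and replaces the coefficient $d$ in Barnette's bound by $m_i(d)$.
For $4$-spheres in $\cC(2)$ it reads $g_2\geq n-6$,
and Novik and Zheng \cite{NZ} recently proved $g_2\geq \frac25 n-\frac65$.
Improving a result of Chudnovsky and Nevo \cite{CN},
they also obtained the coefficient $d+\frac12-o(1)$ for flag normal pseudomanifolds.

In the present paper we show that the number $m_i(d)$ governs the homology
of every complex in $\cC(i)$, $i\geq2$.
No assumption on purity, dimension or links is needed.
The \emph{$m$-rigid components} of a graph are the maximal sets of vertices
whose mutual distances are preserved by all infinitesimal motions
of a generic realization in $\mathbb R^m$.
Our main result is the following.

\begin{theoA}
Let $i\geq 2$, $m\leq m_i(d)$ and $\Gamma\in\cC(i)$.
Let $Q_1,\dots,Q_r$ be the $m$-rigid components of $G(\Gamma)$.
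Then the natural map
$$\bigoplus_{s=1}^r \rH_t(\Gamma[Q_s])\longrightarrow \rH_t(\Gamma)$$
is bijective for $t\geq d-1$ and injective for $t=d-2$.
\end{theoA}

We say that $\Gamma$ is \emph{$d$-irreducible} if $\rH_{d-1}(\Gamma)$
is not spanned by the images of the groups $\rH_{d-1}(\Gamma[W])$ with $W\subsetneq V$.
Homology $(d-1)$-spheres, $(d-1)$-pseudomanifolds (normal or not, with $K=\mathbb Z/2\mathbb Z$)
and complexes generated by minimal $(d-1)$-cycles over $K$ are $d$-irreducible.
Put $\varepsilon_i(d)=1$ if $i$ divides $d-2$, and $\varepsilon_i(d)=0$ otherwise.

\begin{theoB}
Let $i\geq2$, $d\geq 2$ and $m=m_i(d)$.
If $\Gamma\in\cC(i)$ is $d$-irreducible and has $n$ vertices,
then $G(\Gamma)$ is $m$-rigid and has at least
$$mn-\binom{m+1}{2}+\varepsilon_i(d)$$
edges.
This bound is attained for every possible value of $n$.
\end{theoB}

For spheres, Theorem \ref{lbt} is Nevo's inequality $g_2^{(i)}\geq0$ (Corollary \ref{nevo}).
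We do not prove the inequalities $g_k^{(i)}\geq 0$ with $k\geq3$,
and for flag complexes we obtain only the bound which comes from $\cC(1)\subset\cC(2)$.

The proof alternates two operations.
The first is the contraction of an edge.
Combining it with Whiteley's vertex splitting theorem \cite{W2} is a standard method,
used also in \cite{F},
but a contraction can create large missing faces (compare \cite[\S 4]{NZ}).
The second operation fills in one missing face and does not change the graph.
Filling missing faces of spheres appears in \cite{K1,NN,MN}.
We contract only when nothing is left to fill.
These operations destroy any manifold structure,
which is why the theorem is formulated for arbitrary complexes,
and why its injective part must be proved along with its surjective part.

The necessary facts on rigidity are collected in \S 1,
and the two operations are studied in \S 2.
Theorem \ref{main} is proved in \S 3 and applied to graded Betti numbers in \S 4.
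In \S 5 we prove Theorem \ref{lbt},
and deduce a bound for the regularity together with the inequality for spheres.

\section{Generic rigidity and closed graphs}

We refer the reader to \cite{W3} for the foundations of generic rigidity.
Let $m\geq1$, let $G$ be a graph on $V$,
and let $p:V\to\mathbb R^m$ be a map whose coordinates are algebraically independent over $\mathbb Q$.
A \emph{motion} of $G$ is a map $\xi:V\to\mathbb R^m$ such that
\begin{equation}\label{motion}
(\xi(a)-\xi(b))\cdot(p(a)-p(b))=0
\end{equation}
for every edge $\{a,b\}$.
A pair $\{a,b\}\subset V$ is \emph{$m$-linked} if (\ref{motion}) holds for every motion.
The $m$-linked pairs form a graph $\cl_m(G)$ on $V$ which does not depend on $p$.
For $m\leq0$, we let $\cl_m(G)$ be the complete graph on $V$.

The graph $G$ is \emph{$m$-closed} if $\cl_m(G)=G$,
and is \emph{$m$-rigid} if $\cl_m(G)$ is complete.
The graph $\cl_m(G)$ is $m$-closed,
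and its maximal cliques are the $m$-rigid components of $G$.
Induced subgraphs of $m$-closed graphs are $m$-closed.
For $m\geq 1$, we call $G$ \emph{$m$-independent}
if the equations (\ref{motion}) given by its edges are linearly independent.
Write $G/uv$ for the simple graph obtained by contracting an edge $\{u,v\}$.

\begin{lemma}[{\cite{W1,W2,W3}}]\label{facts}
Let $m\geq1$ and let $G$ be a graph with $n$ vertices.
\begin{itemize}
\item[(i)]
Assume $n\geq m$. If $G$ is $m$-rigid, then it has at least $mn-\binom{m+1}2$ edges.
If $G$ is $m$-independent, then it has at most that many edges.
\item[(ii)]
Every motion of a complete graph is induced by an infinitesimal isometry of $\mathbb R^m$.
If two cliques of an $m$-closed graph share at least $m$ vertices, then their union is a clique.
\item[(iii)]
The cone over $G$ is $(m+1)$-independent if and only if $G$ is $m$-independent.
A pair of vertices of $G$ is $(m+1)$-linked in the cone if and only if it is $m$-linked in $G$.
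\item[(iv)]
If the ends of an edge $\{u,v\}$ have at least $m-1$ common neighbors
and $G/uv$ is $m$-rigid, then $G$ is $m$-rigid.
\end{itemize}
\end{lemma}

An \emph{$m$-cover} of a graph $H$ is a family $(Q_s)_{s=1}^r$ of cliques of $H$ such that
every clique of $H$ is contained in some $Q_s$, and $|Q_s\cap Q_{s'}|<m$ whenever $s\neq s'$.
Here the empty set counts as a clique, and members may be repeated.
If $m\leq0$, then an $m$-cover has exactly one member, namely the whole vertex set.
By Lemma \ref{facts} (ii), the maximal cliques of an $m$-closed graph form an $m$-cover.

\begin{lemma}\label{cover}
Let $H$ be an $m$-closed graph on $V$ and $(Q_s)$ an $m$-cover of $H$.
\begin{itemize}
\item[(i)]
For any $W\subset V$, the family $(Q_s\cap W)$ is an $m$-cover of $H[W]$.
\item[(ii)]
Let $M$ be a clique of $H$ and $W\subset V\setminus M$ a set of vertices
each of which is adjacent to all vertices in $M$.
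Then $H[W]$ is $(m-|M|)$-closed,
and the sets $Q_s\cap W$ with $Q_s\supset M$ form an $(m-|M|)$-cover of $H[W]$.
\item[(iii)]
Assume $|Q_1|\geq m\geq1$.
Let $H^+$ be obtained from $H$ by adding a vertex $y$ whose set of neighbors is $Q_1$.
Then $H^+$ is $m$-closed, and $(Q_1\cup\{y\},Q_2,\dots,Q_r)$ is an $m$-cover of $H^+$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) is clear.

(ii) If $C$ is a clique of $H[W]$, then $M\cup C$ is a clique of $H$ and lies in some $Q_s$.
Two members containing $M$ share fewer than $m-|M|$ vertices outside $M$.
Thus the given sets form an $(m-|M|)$-cover.
If $|M|\geq m$, this cover has one member, so $H[W]$ is complete.
If $|M|<m$, then $H[M\cup W]$ is the $|M|$-fold cone over $H[W]$.
By Lemma \ref{facts} (iii), an $(m-|M|)$-linked pair of $H[W]$
is $m$-linked in $H$, and hence is an edge.

(iii) The assertion on covers is clear.
By Lemma \ref{facts} (ii), every motion of $H$ is the sum of an infinitesimal isometry
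and a motion $\xi$ which vanishes on $Q_1$.
Such a $\xi$ extends to a motion of $H^+$ by $\xi(y)=0$.
Therefore a non-edge of $H$ is not $m$-linked in $H^+$.

It remains to consider a pair $\{v,y\}$ with $v\in V\setminus Q_1$.
The set $Q_1\cup\{v\}$ is not a clique,
because no other member of the cover shares $m$ vertices with $Q_1$.
Since $H$ is $m$-closed, it has a motion $\xi$ which vanishes on $Q_1$ and satisfies $\xi(v)\neq0$.
The motions vanishing on $Q_1$ are the solutions of a linear system
over the field generated by the coordinates of $p(V)$,
so we may choose $\xi$ with coordinates in this field.
The coordinates of $p(y)$ are algebraically independent over it.
Hence $\xi(v)\cdot(p(v)-p(y))\neq0$, and $\{v,y\}$ is not $m$-linked.
\end{proof}

\section{Filling and contraction}

We allow the complex $\{\emptyset\}$, for which $\rH_{-1}=K$.
The class $\cC(i)$ is closed under taking induced subcomplexes and links.
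Set $\mu_i(d)=d+\lceil d/i\rceil$. Then
\begin{equation}\label{mu}
m_i(d)=\mu_i(d-2)+1\leq\mu_i(d-1)\leq \mu_i(d)-1 .
\end{equation}
Also, $m_i(d)$ is strictly increasing in $d$, and
\begin{equation}\label{drop}
m_i(d)-(j+1)\leq m_i(d-j)\qquad\mbox{for } 1\leq j\leq i.
\end{equation}
The next bound is well known (see \cite{N,GKN} for the top degree).

\begin{lemma}\label{vertices}
Let $i\geq1$ and $d\geq0$.
If $\Gamma\in\cC(i)$ and $\rH_{d-1}(\Gamma)\neq0$,
then $\Gamma$ has at least $\mu_i(d)$ vertices.
\end{lemma}

\begin{proof}
Let $n$ be the number of vertices.
Hochster's formula gives $\beta_{n-d,n}(K[\Gamma])\neq0$,
and the Taylor resolution then gives $n\leq(i+1)(n-d)$ (see \cite{MS} for both).
Thus $n-d\geq d/i$.
\end{proof}

Let $M$ be a missing face of $\Gamma$ with $|M|\geq3$.
The \emph{filling of $\Gamma$ at $M$} is the complex on $V$
whose missing faces are the missing faces of $\Gamma$ other than $M$.
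It has $M$ as a face.

\begin{lemma}\label{fill}
Let $\Gamma\in\cC(i)$, let $M$ be a missing face of $\Gamma$ with $|M|=j+1\geq 3$,
let $\Gamma'$ be the filling of $\Gamma$ at $M$ and let $L=\lk_{\Gamma'}(M)$.
Then $\Gamma',L\in\cC(i)$, $G(\Gamma')=G(\Gamma)$,
and every vertex of $L$ is adjacent in $G(\Gamma)$ to all vertices in $M$.
Moreover, for every $W\subset V$, there is an exact sequence
$$\rH_{t-j}(L_W)\to\rH_t(\Gamma[W])\to\rH_t(\Gamma'[W])\to\rH_{t-j-1}(L_W),$$
natural with respect to inclusions of subsets $W$.
Here $L_W$ is the subcomplex of $L$ induced on its vertices in $W$ if $M\subset W$,
and the two outer terms are read as $0$ if $M\not\subset W$.
\end{lemma}

\begin{proof}
The first assertions follow from the definition.
The faces of $\Gamma'$ which are not in $\Gamma$ are the sets $M\cup F$ with $F\in L$.
Thus the relative chain complex of $(\Gamma'[W],\Gamma[W])$
is the augmented chain complex of $L_W$ shifted by $j+1$ if $M\subset W$, and is zero otherwise.
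The sequence is a part of the exact sequence of this pair.
\end{proof}

For an edge $\{u,v\}$ of $\Gamma$,
let $\Gamma\setminus uv$ be the subcomplex of faces which do not contain $\{u,v\}$,
and let $\Gamma/uv$ be the image of $\Gamma$ under the map $\pi$
which sends $v$ to $u$ and fixes the other vertices.
The graph of $\Gamma/uv$ is $G(\Gamma)/uv$.

\begin{lemma}\label{contract}
Let $\Gamma$ be a flag complex and $\{u,v\}$ an edge of $\Gamma$.
\begin{itemize}
\item[(i)]
$\Gamma\setminus uv$ is flag. If $\rH_{d-3}(\lk_\Gamma(\{u,v\}))=0$,
then $\rH_{d-1}(\Gamma\setminus uv)\to\rH_{d-1}(\Gamma)$ is surjective.
\item[(ii)]
$\Gamma/uv\in\cC(2)$.
\item[(iii)]
If $\Gamma$ is $d$-irreducible, then so is $\Gamma/uv$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The missing faces of $\Gamma\setminus uv$ are $\{u,v\}$ and those of $\Gamma$.
Also, one has $H_{d-1}(\Gamma,\Gamma\setminus uv)\cong\rH_{d-3}(\lk_\Gamma(\{u,v\}))$.

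(ii) Let $\Gamma_0=\Gamma[V\setminus\{u,v\}]$,
let $A$ and $B$ be the sets of neighbors of $u$ and of $v$ in $V\setminus\{u,v\}$,
and let $\Lambda=\Gamma[A]\cup\Gamma[B]$.
Since $\Gamma$ is flag, $\Gamma/uv=\Gamma_0\cup(u*\Lambda)$.
A missing face of $\Gamma/uv$ which does not contain $u$ has two elements.
If $\{u\}\cup F$ is a missing face with $u\notin F$,
then $F$ is a face of $\Gamma_0$ containing a vertex $a\notin A$ and a vertex $b\notin B$,
possibly with $a=b$.
Since $\{u,a,b\}$ is not a face, we have $F=\{a,b\}$.

(iii) Let $X=\st_\Gamma(u)\cup\st_\Gamma(v)$.
Since $\Gamma$ is flag, the two stars intersect in the star of $\{u,v\}$.
Hence $X$ is acyclic.
We have $\Gamma=\Gamma_0\cup X$ and $\Gamma_0\cap X=\Lambda$.
The map $\pi$ is the identity on $\Gamma_0$ and sends $X$ to the cone $u*\Lambda$.
By the Mayer--Vietoris sequence, $\pi$ induces an isomorphism in homology.
The same argument applies to $\Gamma[W]$ for every $W\supset\{u,v\}$.
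Consequently, for every proper subset $U$ of $V\setminus\{v\}$,
the map $\Gamma[\pi^{-1}(U)]\to(\Gamma/uv)[U]$ induces an isomorphism in homology
(it is the identity if $u\notin U$), and $\pi^{-1}(U)\neq V$.
Thus, if $\rH_{d-1}(\Gamma/uv)$ is spanned by classes from proper induced subcomplexes,
then so is $\rH_{d-1}(\Gamma)$.
\end{proof}

\section{Homology and rigid components}

\begin{theorem}\label{main}
Let $i\geq 2$, $m\leq m_i(d)$ and $\Gamma\in\cC(i)$.
Let $Q_1,\dots,Q_r$ be the $m$-rigid components of $G(\Gamma)$ or, more generally,
an $m$-cover of an $m$-closed graph $H\supset G(\Gamma)$ on the vertex set of $\Gamma$.
Then the natural map
$$\varphi_t:\bigoplus_{s=1}^r \rH_t(\Gamma[Q_s])\longrightarrow \rH_t(\Gamma)$$
is bijective for $t\geq d-1$ and injective for $t=d-2$.
\end{theorem}

\begin{proof}
Fix $i$. Since $m_i(d)$ is increasing in $d$,
it is enough to show that $\varphi_{d-1}$ is surjective and $\varphi_{d-2}$ is injective
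whenever $m\leq m_i(d)$.
We use induction on $m$.
If $m\leq0$, then the cover consists of $V$ alone and there is nothing to prove.
Let $m\geq1$. Since $m_i(1)=0$, we have $d\geq2$.
\medskip

First, we will show that $\varphi_{d-1}$ is surjective for all $\Gamma$, $H$ and $(Q_s)$.
We use a second induction on the triple consisting of
the number of vertices of $\Gamma$, the number of its edges,
and the number of its missing faces with at least three elements,
ordered lexicographically.
\medskip

[Case 1]
Assume that $\Gamma$ has a missing face $M$ with $|M|=j+1\geq3$. Note that $j\leq i$.
Let $\Gamma'$ and $L$ be as in Lemma \ref{fill}.
Set $d'=d-j$ and $m'=m-j-1$.
Lemma \ref{fill} gives the commutative diagram with exact rows
$$
{\small\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccc}
\bigoplus\rH_{d'-1}(L_{Q_s})&\to&\bigoplus\rH_{d-1}(\Gamma[Q_s])&\to&
\bigoplus\rH_{d-1}(\Gamma'[Q_s])&\to&\bigoplus\rH_{d'-2}(L_{Q_s})\\[3pt]
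\downarrow\alpha&&\downarrow\varphi_{d-1}&&\downarrow\varphi'&&\downarrow\delta\\[3pt]
\rH_{d'-1}(L)&\to&\rH_{d-1}(\Gamma)&\to&\rH_{d-1}(\Gamma')&\to&\rH_{d'-2}(L),
\end{array}}
$$
where the first and the last sums run over those $s$ with $Q_s\supset M$.

Let $W$ be the vertex set of $L$.
By Lemma \ref{cover} (ii), the graph $H[W]\supset G(L)$ is $m'$-closed,
and the sets $Q_s\cap W$ with $Q_s\supset M$ form an $m'$-cover of it.
By (\ref{drop}), we have $m'\leq m_i(d')$.
Thus the induction on $m$ shows that $\alpha$ is surjective and $\delta$ is injective.
The complex $\Gamma'$ has the same graph as $\Gamma$ and one missing face fewer,
so $\varphi'$ is surjective by the second induction.
The four lemma now shows that $\varphi_{d-1}$ is surjective.
\medskip

[Case 2]
Assume that $\Gamma$ is flag.
For every $W\subsetneq V$,
the second induction and Lemma \ref{cover} (i) show that
the image of $\rH_{d-1}(\Gamma[W])$ lies in the image of $\varphi_{d-1}$.
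Thus we may assume that $\Gamma$ is $d$-irreducible.
Since $d\geq2$, it has an edge $\{u,v\}$.

If $\rH_{d-3}(\lk_\Gamma(\{u,v\}))=0$,
then we apply the second induction to $\Gamma\setminus uv$, with the same $H$ and the same cover,
and conclude by Lemma \ref{contract} (i).

Otherwise, by Lemma \ref{vertices} and (\ref{mu}),
the vertices $u$ and $v$ have at least $\mu_i(d-2)\geq m-1$ common neighbors.
By Lemma \ref{contract}, the complex $\Gamma/uv$ is $d$-irreducible
and belongs to $\cC(2)\subset\cC(i)$.
It has fewer vertices than $\Gamma$,
so $\rH_{d-1}(\Gamma/uv)$ is spanned by classes from the subcomplexes
induced on the $m$-rigid components of $G(\Gamma)/uv$.
By irreducibility, one of these components is the whole vertex set,
that is, $G(\Gamma)/uv$ is $m$-rigid.
By Lemma \ref{facts} (iv), the graph $G(\Gamma)$ is $m$-rigid.
Hence $H$ is complete, some $Q_s$ is equal to $V$, and $\varphi_{d-1}$ is surjective.
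\medskip

Second, we will show that $\varphi_{d-2}$ is injective.
Number the cover so that $Q_1,\dots,Q_l$ are the members with at least $m$ elements.
Since $m\leq\mu_i(d-1)$ by (\ref{mu}),
Lemma \ref{vertices} gives $\rH_{d-2}(\Gamma[Q_s])=0$ for $s>l$.
Take new vertices $y_1,\dots,y_l$ and set
$$\Gamma^+=\Gamma\cup\bigcup_{s=1}^l\big(y_s*\Gamma[Q_s]\big).$$
Every missing face of $\Gamma^+$ is either a missing face of $\Gamma$ or a pair,
so $\Gamma^+\in\cC(i)$.
Let $H^+\supset G(\Gamma^+)$ be obtained from $H$ by joining each $y_s$ to all vertices in $Q_s$.
Applying Lemma \ref{cover} (iii) $l$ times, we see that $H^+$ is $m$-closed and has the $m$-cover
$$Q_1\cup\{y_1\},\dots,Q_l\cup\{y_l\},Q_{l+1},\dots,Q_r.$$
The surjectivity proved above holds for any number of vertices, so it applies to $\Gamma^+$.
The first $l$ members of the cover induce cones,
and the others induce subcomplexes of $\Gamma$.
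Hence $\rH_{d-1}(\Gamma)\to\rH_{d-1}(\Gamma^+)$ is surjective.
By the exact sequence of the pair $(\Gamma^+,\Gamma)$, the connecting map
$$\bigoplus_{s=1}^l\rH_{d-2}(\Gamma[Q_s])\cong H_{d-1}(\Gamma^+,\Gamma)\longrightarrow\rH_{d-2}(\Gamma)$$
is injective. This map is $\varphi_{d-2}$.
\end{proof}

\begin{cor}\label{rigid}
Let $i\geq2$. If $\Gamma\in\cC(i)$ is $d$-irreducible,
then $G(\Gamma)$ is $m$-rigid for every $m\leq m_i(d)$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the $m$-rigid components cannot all be proper subsets of $V$.
\end{proof}

If $3\leq d\leq i+2$, then $m_i(d)=d$.
Thus, taking $i$ large, we recover Fogelsanger's theorem for minimal cycles over a field.

\section{Graded Betti numbers}

Let $S=K[x_v:v\in V]$.
For $Q\subset V$, we regard $K[\Gamma[Q]]=S/(I_\Gamma+\langle x_v:v\notin Q\rangle)$ as an $S$-module.
All Betti numbers below are taken over $S$.

\begin{theorem}\label{betti}
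Let $i\geq2$, $m\leq m_i(d)$ and $\Gamma\in\cC(i)$.
Let $Q_1,\dots,Q_r$ be the $m$-rigid components of $G(\Gamma)$.
Then, for all $k$, one has
$$\beta_{k,k+j}(K[\Gamma])=\sum_{s=1}^r\beta_{k,k+j}(K[\Gamma[Q_s]])\qquad\mbox{for }j\geq d.$$
For $j=d-1$, the left-hand side is greater than or equal to the right-hand side.
\end{theorem}

\begin{proof}
By Hochster's formula, the two sides are
$$\sum_{|W|=k+j}\dim_K\rH_{j-1}(\Gamma[W])\quad\mbox{and}\quad
\sum_{|W|=k+j}\ \sum_{s=1}^r\dim_K\rH_{j-1}(\Gamma[Q_s\cap W]).$$
By Lemma \ref{cover} (i), the family $(Q_s\cap W)$ is an $m$-cover
of the $m$-closed graph $\cl_m(G(\Gamma))[W]$.
It remains to apply Theorem \ref{main} to each $\Gamma[W]$.
\end{proof}

Note that the sets $Q_s$ depend only on the quadratic generators of $I_\Gamma$.
We write $\partial\sigma^j$ for the boundary complex of a $j$-simplex.

\begin{exam}
Let $\Sigma=\partial\sigma^2*\partial\sigma^2*\partial\sigma^1$.
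This is a $4$-sphere in $\cC(2)$ with $8$ vertices,
and its ideal is a complete intersection of degrees $3,3,2$.
Let $\Gamma\in\cC(2)$ be the union of two copies of $\Sigma$ which meet in a common facet.
We have $m_2(5)=6$.
Each copy has a $6$-rigid graph, and one copy can be rotated about the five common vertices.
So the $6$-rigid components are the vertex sets of the two copies.
Each of them omits three vertices, and Theorem \ref{betti} gives
$$\beta_{3+k,8+k}(K[\Gamma])=2\binom 3k\qquad\mbox{for }0\leq k\leq3.$$
\end{exam}

\section{The lower bound theorem}

Write $f_1(\Gamma)$ for the number of edges of $\Gamma$.
We will use the following observation:
if $W$ is minimal among the subsets with $\rH_{d-1}(\Gamma[W])\neq0$,
then $\Gamma[W]$ is $d$-irreducible.
The next three lemmas provide the term $\varepsilon_i(d)$.

\begin{lemma}\label{below}
Let $i\geq2$ and $1\leq m<m_i(d)$.
If $\Gamma\in\cC(i)$ is $d$-irreducible with $n$ vertices,
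then $n\geq m+2$ and $f_1(\Gamma)>mn-\binom{m+1}2$.
In particular, $G(\Gamma)$ is not $m$-independent.
\end{lemma}

\begin{proof}
By Lemma \ref{vertices} and (\ref{mu}), we have $n\geq m_i(d)+1\geq m+2$.
By Corollary \ref{rigid}, the graph $G(\Gamma)$ is $(m+1)$-rigid. Hence
$$f_1(\Gamma)\geq(m+1)n-\binom{m+2}2=mn-\binom{m+1}2+(n-m-1),$$
and the last term is positive.
\end{proof}

\begin{lemma}\label{flag}
Let $i\geq2$, $d\geq4$ and $m=m_i(d)$.
If $\Gamma$ is flag and $\rH_{d-1}(\Gamma)\neq0$, then $G(\Gamma)$ is not $m$-independent.
\end{lemma}

\begin{proof}
Take a counterexample with the least number $n$ of vertices
and, subject to this, with the fewest edges.
Then $\Gamma$ is $d$-irreducible.
Let $\{u,v\}$ be an edge.
By Lemma \ref{contract} (i) and minimality, $\rH_{d-3}(\lk_\Gamma(\{u,v\}))\neq0$.
This link is flag, so $u$ and $v$ have at least $\mu_1(d-2)=2d-4$ common neighbors.
Since $d\geq4$, we have $2d-4\geq m_2(d)\geq m$.
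By Lemma \ref{contract} and Corollary \ref{rigid}, the graph $G(\Gamma)/uv$ is $m$-rigid,
and it has $n-1\geq m$ vertices.
The contraction loses the edge $\{u,v\}$ and one edge for each common neighbor. Therefore
$$f_1(\Gamma)\geq m(n-1)-\binom{m+1}2+1+m>mn-\binom{m+1}2,$$
which contradicts Lemma \ref{facts} (i).
\end{proof}

\begin{lemma}\label{stress}
Let $i\geq2$, $d=qi+2$ with $q\geq0$, and $m=m_i(d)=d-1+q$.
If $\Gamma\in\cC(i)$ and $G(\Gamma)$ is $m$-independent, then $\rH_{d-1}(\Gamma)=0$.
\end{lemma}

\begin{proof}
We use induction on $q$.
If $q=0$, then $G(\Gamma)$ is $1$-independent, so $\Gamma$ is a forest and $\rH_1(\Gamma)=0$.
Let $q\geq1$, so that $d\geq4$.
We use a second induction on the number of missing faces with at least three elements.
If there is none, Lemma \ref{flag} applies.
Otherwise, let $M$, $j$, $\Gamma'$ and $L$ be as in Lemma \ref{fill},
and set $d'=d-j\geq2$ and $m'=m-j-1=d'-2+q\geq1$.
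The second induction gives $\rH_{d-1}(\Gamma')=0$.
By Lemma \ref{fill}, it is enough to prove $\rH_{d'-1}(L)=0$.

The graph $G(\Gamma)$ contains the $(j+1)$-fold cone over $G(L)$.
Hence $G(L)$ is $m'$-independent by Lemma \ref{facts} (iii).
If $j=i$, then $d'=(q-1)i+2$ and $m'=m_i(d')$, and the induction on $q$ applies.
If $j<i$, then $m_i(d')=d'-1+q=m'+1$.
In this case Lemma \ref{below} shows that $L$ has no $d'$-irreducible induced subcomplex,
so $\rH_{d'-1}(L)=0$.
\end{proof}

\begin{exam}\label{extremal}
We recall the spheres which are expected to be extremal in Nevo's conjecture \cite{N}.
Let $i\geq2$ and $d\geq2$, and write $d=qi+a$ with $q\geq0$ and $2\leq a\leq i+1$.
Let $n\geq\mu_i(d)$ and $n'=n-q(i+1)$.
Then $n'\geq a+1$, and $n'\geq a+2$ if $a=i+1$.
Let $\Sigma$ be the boundary complex of a stacked $a$-polytope with $n'$ vertices.
Its missing faces have at most $a$ elements unless $n'=a+1$. Thus the $(d-1)$-sphere
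$$T(i,d,n)=\underbrace{\partial\sigma^i*\cdots*\partial\sigma^i}_{q}*\,\Sigma$$
belongs to $\cC(i)$.
Its graph is the $q(i+1)$-fold cone over $G(\Sigma)$.
If $a\geq3$, then $m_i(d)=q(i+1)+a$ and $f_1(\Sigma)=an'-\binom{a+1}2$.
If $a=2$, then $m_i(d)=q(i+1)+1$ and $f_1(\Sigma)=n'$.
The number $f_1-mn+\binom{m+1}2$ does not change when we cone a graph and increase $m$ by one.
Hence, with $m=m_i(d)$,
$$f_1(T(i,d,n))=mn-\binom{m+1}2+\varepsilon_i(d).$$
For large $n$ this graph has too few edges to be $(m+1)$-rigid.
Therefore the number $m_i(d)$ in Theorem \ref{main} cannot be increased.
\end{exam}

\begin{theorem}\label{lbt}
Let $i\geq2$, $d\geq 2$ and $m=m_i(d)$.
If $\Gamma\in\cC(i)$ is $d$-irreducible and has $n$ vertices,
then $n\geq\mu_i(d)$, the graph $G(\Gamma)$ is $m$-rigid, and
$$f_1(\Gamma)\geq mn-\binom{m+1}{2}+\varepsilon_i(d).$$
This bound is attained for every $n\geq\mu_i(d)$.
\end{theorem}

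\begin{proof}
Lemma \ref{vertices} gives $n\geq\mu_i(d)>m$, and Corollary \ref{rigid} gives the rigidity.
Thus the equations (\ref{motion}) given by the edges have rank $mn-\binom{m+1}2$.
If $i$ divides $d-2$, they are linearly dependent by Lemma \ref{stress}.
This proves the inequality, and Example \ref{extremal} shows that it is sharp.
\end{proof}

Since Theorem \ref{lbt} applies to induced subcomplexes of arbitrary complexes,
it bounds the Castelnuovo--Mumford regularity.

\begin{cor}\label{regularity}
Let $i\geq2$, $d\geq2$, $m=m_i(d)$ and $\Gamma\in\cC(i)$.
Assume that every set $W$ of at least $\mu_i(d)$ vertices
spans fewer than $m|W|-\binom{m+1}2+\varepsilon_i(d)$ edges.
Then $\mathrm{reg}(K[\Gamma])\leq d-1$.
\end{cor}

\begin{proof}
Suppose $\mathrm{reg}(K[\Gamma])\geq d$.
By Hochster's formula, some $\Gamma[W]$ is $e$-irreducible with $e\geq d$,
and $|W|\geq\mu_i(d)$ by Lemma \ref{vertices}.
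This contradicts Theorem \ref{lbt} if $e=d$, and Lemma \ref{below} if $e>d$.
\end{proof}

Finally, we return to spheres.
Write $[k]=1+t+\dots+t^{k-1}$.
For $e=qi+b$ with $q\geq 0$ and $0\leq b<i$, set $P_e(t)=[i+1]^q[b+1]$.
For a homology $(d-1)$-sphere $\Gamma$ with $h$-vector $(h_0,\dots,h_d)$,
Nevo's numbers are defined by
$$\sum_{k=0}^d h_kt^k=\sum_{k=0}^{\lfloor d/2\rfloor}g^{(i)}_k(\Gamma)\,t^kP_{d-2k}(t).$$

\begin{cor}\label{nevo}
Let $i\geq2$ and $d\geq4$.
Every homology $(d-1)$-sphere $\Gamma\in\cC(i)$ satisfies $g_2^{(i)}(\Gamma)\geq0$.
\end{cor}

\begin{proof}
Let $n$ be the number of vertices of $\Gamma$ and $T=T(i,d,n)$.
With the notation of Example \ref{extremal}, the $h$-polynomial of $T$ is
$$[i+1]^q\big([a+1]+(n'-a-1)\,t\,[a-1]\big)=P_d(t)+(n-\mu_i(d))\,t\,P_{d-2}(t),$$
where for $a=i+1$ we use $[i+1][2]=[i+2]+t[i]$.
Thus $g_2^{(i)}(T)=0$.
Since $\Gamma$ and $T$ have the same $h_0$ and $h_1$,
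$$g_2^{(i)}(\Gamma)=h_2(\Gamma)-h_2(T)=f_1(\Gamma)-f_1(T),$$
which is nonnegative by Theorem \ref{lbt}.
\end{proof}

For $i=2$ and $d=5$ the inequality is $f_1\geq6n-21$, that is, $g_2\geq g_1$.
This is the case studied in \cite[\S 4]{NZ}.

\end{document}
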